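\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Teo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rT}{{\rm T}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Mather's average action and integrability on closed surfaces: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox[c]{4.5in}{\small We give a short proof of the theorem of Massart and Sorrentino relating the smoothness of Mather's $\beta$-function on a closed surface to $C^0$-integrability. It rests on one perturbation of a critical subsolution and on one application of Stokes' formula.}
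\end{center}

\section{Introduction}\label{s1}

Given a Tonelli Lagrangian on a closed manifold $M$, {\it Mather's average action} $\beta$ assigns to each real homology class the least action of an invariant probability measure with that rotation vector. This function is convex, and its corners reflect gaps between minimizing orbits. For twist maps, Mather \cite{Mather90} showed that $\beta$ is differentiable at a rational number exactly when the corresponding periodic orbits fill an invariant curve. Bangert \cite{Bangert} proved the analogue for Riemannian two-tori. When the whole phase space is foliated by invariant Lipschitz Lagrangian graphs, one in each cohomology class, the system is called {\it $C^0$-integrable} (Definition \ref{def}), and $\beta$ has no corners at all. Massart and Sorrentino \cite{MS} asked about the converse and settled it for surfaces. We give a new proof of their theorem.

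\medskip
\noindent{\bf Main Results} (Massart--Sorrentino). {\it Let $L$ be a Tonelli Lagrangian on a closed connected surface $M$, orientable or not.
\begin{itemize}
\item[{\rm (i)}] If $\beta$ is $C^1$ on $\rH_1(M;\R)$, then $M$ is the sphere, the projective plane, the Klein bottle or the torus {\rm [Corollary \ref{cor}]}.
\item[{\rm (ii)}] If $L$ is $C^0$-integrable, then $M$ is the torus {\rm [Proposition \ref{prop}]}.
\item[{\rm (iii)}] On the torus, $C^0$-integrability is equivalent to $\beta$ being $C^1$ {\rm [Theorem \ref{thm2}]}.
\end{itemize}}

The proof in \cite{MS}, which is the only one we know of, relies on three substantial theorems:
\begin{itemize}
\item the equality of the Aubry and Mather sets at non-singular rational directions \cite{Massart11};
\item the description of the flats of the conjugate function $\alpha$ by forms supported off the Aubry set \cite{Massart03};
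\item the semicontinuity of the Aubry set in dimension two \cite{Bernard10}.
\end{itemize}
It also analyses the radial flats of $\beta$ and uses invariance of domain. We use none of this. From weak KAM theory we take only the facts (A)--(C) of Section \ref{s2}, which hold in every dimension.

Two observations replace these tools. First, a closed form that is negative on the vector field of a critical subsolution can be added to that subsolution without raising the energy (Lemma \ref{perturb}). An orbit spiralling near a closed minimizing orbit provides such a form, and on an orientable surface so does a gap. Either would create a corner of $\beta$ or push a point out of the Aubry set. Second, three invariant graphs of equal energy over $\T^2$ span a triangle in each fibre, and the mean area of these triangles depends only on the three cohomology classes (Lemma \ref{triangle}). This yields uniqueness of the graphs and shows that they fill the phase space.

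Several ingredients have earlier sources. The passage from rational directions to all classes, and the implication from integrability to smoothness, follow \cite{MS}. The choice of a supporting class in the non-orientable case is a variant of a choice made there. Lemma \ref{closed} is a form of \cite[Proposition 2.1]{CMP} and \cite[Proposition 5.6]{BM}, and we include a proof. Lemma \ref{perturb} extends the remark in \cite{Massart03} that forms supported off the Aubry set produce flats. Lemma \ref{collar} replaces the local analysis of \cite[Section 2]{Massart11}. Averaging along the flow is the classical device of the theory of asymptotic cycles \cite{Schwartzman}. The idea of integrating areas of inscribed polygons comes from the work of Burago and Ivanov on Finsler tori \cite{BI}. For related results in higher dimension see \cite{Motonaga}.

Section \ref{s2} fixes notation and lists what we quote. Section \ref{s3} shows that differentiability of $\beta$ forces the Aubry sets of rational directions to cover the surface. Section \ref{s4} deals with integrability.

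\section{Background from Aubry--Mather theory}\label{s2}

Let $M$ be a closed connected manifold with an auxiliary Riemannian metric, and put $b=\dim\rH_1(M;\R)$. Let $L:\rT M\to\R$ be a Tonelli Lagrangian: it is $C^2$, and in each fibre it is superlinear with positive definite Hessian. Let $H$ be its Hamiltonian. We identify the Euler--Lagrange and Hamiltonian flows through the Legendre transform. Invariant measures are always compactly supported probability measures.

The {\it rotation vector} $\rho(\mu)\in \rH_1(M;\R)$ of an invariant measure is defined by $\langle[\eta],\rho(\mu)\rangle=\int\eta(v)\,d\mu$ for all continuous closed $1$-forms $\eta$. Following \cite{Mather91}, set
\[
\beta(h)=\min_{\rho(\mu)=h}\int L\,d\mu,\qquad \alpha(c)=\max_h\big(\langle c,h\rangle-\beta(h)\big).
\]
Both functions are finite, convex and superlinear, and their subdifferentials satisfy
\[
h\in\partial\alpha(c)\iff c\in\partial\beta(h)\iff\alpha(c)+\beta(h)=\langle c,h\rangle .
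\]
In particular, $\beta$ is $C^1$ exactly when the non-empty compact convex sets $\partial\alpha(c)$ are pairwise disjoint. An invariant measure is {\it $c$-minimizing} if $\int L\,d\mu=\langle c,\rho(\mu)\rangle-\alpha(c)$. Equivalently, it realizes $\beta(h)$ for some $h\in\partial\alpha(c)$. Thus $\partial\alpha(c)$ is the set of rotation vectors of the $c$-minimizing measures.

By a {\it closed form} we mean a $1$-form $\omega$, defined almost everywhere, which is locally the differential of a Lipschitz function. It is bounded and has a cohomology class $[\omega]$. We call it {\it Lipschitz} if its coefficients are Lipschitz. We write $H(\omega)$ for the function $x\mapsto H(x,\omega(x))$. A {\it solution} is a Lipschitz closed form whose graph is invariant, that is, an invariant Lipschitz Lagrangian graph. We use the following standard facts.

\begin{itemize}
\item[(A)] If $\omega$ is a closed form and $H(\omega)\le k$ almost everywhere, then $\alpha([\omega])\le k$ \cite{CIPP,Fathibook}.

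\item[(B)] Each class $c$ contains a Lipschitz closed form $\omega$ such that $H(\omega)\le\alpha(c)$, with equality exactly on the projected Aubry set $\cA_c$. The graph of $\omega$ over $\cA_c$ is invariant. If $\omega'$ is any closed form of class $c$ with $H(\omega')\le\alpha(c)$ almost everywhere, then $\cA_c$ misses every open set on which $\operatorname{ess\,sup}H(\omega')<\alpha(c)$ \cite[Theorem B and the Addendum to Theorem A]{Bernard07}.

\item[(C)] Every solution satisfies $H(\omega)\equiv\alpha([\omega])$, and solutions whose classes lie in a bounded set are equi-Lipschitz \cite{Fathi03,Fathibook,FGS}.
\end{itemize}

By (C) and the Arzel\`a--Ascoli theorem, every sequence of solutions with bounded classes has a subsequence converging uniformly to a solution. The classes then converge as well.

\begin{Lem}\label{fenchel}
Let $\omega$ be a Lipschitz closed form of class $c$ with $H(\omega)\le\alpha(c)$. An invariant measure is $c$-minimizing if and only if it is carried by the graph of $\omega$ over $\{H(\omega)=\alpha(c)\}$.
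\end{Lem}

\begin{proof}
The measure is $c$-minimizing exactly when $L(x,v)-\omega(v)+\alpha(c)$ has integral zero. By Fenchel's inequality this function is non-negative. It vanishes exactly when $(x,v)$ corresponds to $(x,\omega(x))$ and $H(x,\omega(x))=\alpha(c)$.
\end{proof}

\section{Differentiability of $\beta$ and Aubry sets on surfaces}\label{s3}

We call a homology class {\it $1$-irrational} if it is a real multiple of an integer class.

\begin{Teo}\label{thm1}
Assume
\begin{itemize}
\item $M$ is a closed surface with $b\ge2$
\item $\partial\alpha(c)$ contains a $1$-irrational class and does not contain $0$
\item $\beta$ is differentiable at every point of $\partial\alpha(c)$.
\end{itemize}
Then $\cA_c=M$, and $M$ is the torus.
\end{Teo}

We keep these assumptions until the theorem is proved. Put $k=\alpha(c)$ and $\cA=\cA_c$, take $\omega$ as in (B), and define
\[
X(x)=\frac{\partial H}{\partial p}(x,\omega(x)).
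\]
This is a Lipschitz vector field on $M$. Its flow $\varphi_t$ preserves $\cA$, where it is the projection of the Hamiltonian flow. In this section, orbits and invariant measures are those of $X$. By Lemma \ref{fenchel}, $\partial\alpha(c)$ is the set of rotation vectors of the invariant measures on $\cA$. Since $0\notin\partial\alpha(c)$, the field $X$ has no zero on $\cA$.

So it suffices to prove that $\cA=M$. Indeed, this gives $\chi(M)=0$, and the Klein bottle has $b=1$.

\begin{Lem}\label{closed}
If $\mu$ is an invariant measure on $\cA$ and $\rho(\mu)$ is $1$-irrational, then $\supp\mu$ contains a closed orbit.
\end{Lem}

\begin{proof}
The symmetric lift of $\mu$ to the orientation cover has rotation vector half the transfer of $\rho(\mu)$, which is again $1$-irrational. So we may assume that $M$ is oriented. The intersection numbers of $\rho(\mu)$ with loops form a discrete subgroup of $\R$.

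Suppose that $\supp\mu$ contains no closed orbit. Then every orbit has measure zero. Take a recurrent point $x\in\supp\mu$ and a short arc $I$ through $x$ transverse to $X$. In a flow box over $I$ we have $\mu=\nu\otimes dt$, where the flux $\nu$ is a finite measure on $I$ without atoms.

Let $y,y'\in I$ lie on the orbit of $x$. Close up the orbit segment joining them by the subarc $J\subset I$ between them. Every other orbit meets this loop only in $J$, and always crosses in the same direction. By the ergodic theorem, the intersection number of $\rho(\mu)$ with the loop is therefore $\pm\nu(J)$.

The orbit of $x$ meets $I$ in infinitely many points arbitrarily near $x$, all lying in $\supp\nu$. Take for $y,y'$ the outer two of three such points. Then $\nu(J)$ is positive and as small as we please, which contradicts discreteness.
\end{proof}

The differentiability of $\beta$ enters only through the next lemma.

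\begin{Lem}\label{perturb}
Let $\theta$ be a closed form such that
\begin{itemize}
\item $\theta$ vanishes near some closed orbit $\Gamma\subset\cA$
\item for some $\e>0$, we have $\theta(X)\le-\e|\theta|$ almost everywhere near $\cA$.
\end{itemize}
Then $[\theta]=0$, and $\cA$ misses every open set on which $\operatorname{ess\,inf}|\theta|>0$.
\end{Lem}

\begin{proof}
Taylor's formula gives $H(\omega+t\theta)\le H(\omega)+t\theta(X)+Ct^2|\theta|^2$ for $0\le t\le1$. Near $\cA$ we apply the second hypothesis. Away from $\cA$ the function $H(\omega)$ is uniformly less than $k$. Since $\theta$ is bounded, for small $t>0$ we get
\begin{equation}\label{sub}
H(\omega+t\theta)\le k-\tfrac12 t\e|\theta|\qquad\text{almost everywhere on }M .
\end{equation}
By (A), the class $c'=c+t[\theta]$ satisfies $\alpha(c')\le\alpha(c)$. The rotation vector $h$ of $\Gamma$ lies in $\partial\alpha(c)$, and $\langle[\theta],h\rangle=0$. Hence
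\[
\alpha(c')+\beta(h)\le\alpha(c)+\beta(h)=\langle c,h\rangle=\langle c',h\rangle .
\]
So $c'\in\partial\beta(h)=\{c\}$, that is, $[\theta]=0$. The last assertion now follows from (\ref{sub}) and (B).
\end{proof}

A closed orbit $\Gamma\subset\cA$ is a $C^2$ simple closed curve. Its complement in a tubular neighbourhood consists of one or two annuli, which we call its {\it sides}.

\begin{Lem}\label{collar}
Each side of a closed orbit $\Gamma\subset\cA$ has a collar foliated by closed curves, homologous to $\Gamma$ or $2\Gamma$, each of which is either an orbit in $\cA$ or disjoint from $\cA$.
\end{Lem}

\begin{proof}
Choose $C^2$ coordinates $(s,y)\in\R/\Z\times[0,1)$ on the side. The circle $\{y=0\}$ covers $\Gamma$ once, or twice if $\Gamma$ is one-sided. For small $y$, the field $X$ is a positive multiple of a Lipschitz field $Y=\partial_s+f(s,y)\partial_y$ with $f(s,0)=0$. Let $\psi_t$ be the flow of $Y$, and for small $y$ put
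\[
V=\int_0^1 y\circ\psi_t\,dt .
\]
The function $V$ is Lipschitz and vanishes for $y=0$. It is strictly increasing in $y$, because orbits do not cross. Its small positive level sets are therefore graphs over $\R/\Z$, and they foliate a collar. The derivative of $V$ along $Y$ is the continuous function
\[
D=y\circ\psi_1-y .
\]

Consider a leaf $\{V=r\}$. Suppose first that $D$ vanishes at one of its points. The orbit of that point is a graph over $\R/\Z$ on which $V$ is constant, so it is the whole leaf. Being an orbit, the leaf lies in $\cA$ or misses $\cA$.

Otherwise $D$ has constant sign and is bounded away from zero near the leaf. Let $\zeta\ge0$ be a bump function with small support and $\zeta(r)>0$. Extend $\theta=\pm\zeta(V)\,dV$ by zero to a closed form on $M$. For the right choice of sign there are $a,C>0$ with
\[
\theta(X)\le-a\,\zeta(V),\qquad|\theta|\le C\zeta(V).
\]
The form $\theta$ vanishes near $\Gamma$, and $|\theta|$ is bounded below near the leaf. By Lemma \ref{perturb}, the leaf misses $\cA$.
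\end{proof}

Let $P$ be the union of the closed orbits contained in $\cA$. It is non-empty by Lemma \ref{closed}, and open in $\cA$ by Lemma \ref{collar}.

It is also closed. Indeed, pairwise disjoint simple closed curves on a closed surface fall into finitely many homology classes. If $\Gamma\subset P$ has period $T$, then $[\Gamma]/T$ lies in the compact set $\partial\alpha(c)$, which does not contain $0$. So $[\Gamma]\neq0$ and the periods are bounded, whence a limit of such orbits is again a closed orbit.

\begin{proof}[Proof of Theorem \ref{thm1} for orientable $M$]
Suppose that a leaf in Lemma \ref{collar} misses $\cA$. It is homologous to $\Gamma$, so its Poincar\'e dual is a non-zero class represented by a form vanishing near $\cA$. This contradicts Lemma \ref{perturb}. So all the leaves lie in $P$, and $P$ is open in $M$. Being closed and non-empty, $P$ equals $M$.
\end{proof}

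On a non-orientable surface the leaves may separate, and we must find the form $\theta$ elsewhere. For this we need a topological remark.

\begin{Lem}\label{exact}
Let $Q\subset P$ be a compact union of orbits, with $Q\ne M$. A smooth closed form $\eta$ whose integral over each orbit of $Q$ vanishes is exact near $Q$.
\end{Lem}

\begin{proof}
Let $K$ be a connected component of $Q$, and $\Gamma\subset K$ an orbit. Each leaf of a collar of $\Gamma$ lies in $Q$ or misses $Q$. So on a given side there are two possibilities. Either all the leaves near $\Gamma$ lie in $K$, or leaves missing $Q$ accumulate on $\Gamma$. In the second case they separate $\Gamma$ from the other nearby leaves, none of which can then lie in $K$.

Hence $K$ is a single orbit or a compact surface bounded by orbits. Such a surface has non-empty boundary since $K\neq M$, and $\chi(K)=0$ since $X$ has no zero on it. So it is an annulus or a M\"obius band.

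In all cases, enlarging $K$ up to nearby leaves that miss $Q$ gives an open annulus or M\"obius band $N\supset K$ with $\partial N\cap Q=\emptyset$. The space $\rH_1(N;\R)$ is spanned by an orbit of $K$, so $\eta$ is exact on $N$. Cover $Q$ by finitely many such sets $N_j$. The open sets $N_j\setminus\bigcup_{i<j}\overline{N_i}$ are disjoint and still cover $Q$, and $\eta$ is exact on each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} for non-orientable $M$]
Suppose that $\cA\neq M$. We construct a form that contradicts Lemma \ref{perturb}.

{\bf The cohomology class.} Fix an orbit $\Gamma_0\subset P$. Let $F$ be the set of rotation vectors of the invariant measures on the compact set $\cA\setminus P$. It is compact and convex, and by Lemma \ref{closed} it misses the line $\R[\Gamma_0]$. So some non-zero $e_1\in\rH^1(M;\R)$ vanishes on $[\Gamma_0]$ and is negative on $F$. (If $F$ is empty, this uses $b\ge2$.) Since $0\notin\partial\alpha(c)$, some class $e_0$ is negative on $\partial\alpha(c)$.

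Let $\lambda\ge0$ be the least number such that $e=e_1+\lambda e_0$ is non-positive on the finitely many classes $[\Gamma]$ with $\Gamma\subset P$. Then $e$ vanishes on at least one of these classes and is negative on $F$. Moreover $e\ne0$, because either $e=e_1$ or $\langle e,[\Gamma_0]\rangle<0$.

Let $Q$ be the union of the orbits $\Gamma\subset P$ with $\langle e,[\Gamma]\rangle=0$, and let $B=\cA\setminus Q$. By Lemma \ref{collar}, both $Q$ and $P\setminus Q$ are open in $P$. So $Q$ and $B$ are disjoint compact invariant sets. An ergodic measure on $B$ is carried either by $\cA\setminus P$ or by an orbit in $P\setminus Q$. Hence $\langle e,\rho(\mu)\rangle<0$ for every invariant measure $\mu$ on $B$.

{\bf The form.} Let $\eta$ be a smooth closed form of class $e$. Put $g=\eta(X)$ and
\[
g_T=\frac1T\int_0^Tg\circ\varphi_t\,dt,\qquad u=\frac1T\int_0^T(T-t)\,g\circ\varphi_t\,dt .
\]
For large $T$ the continuous function $g_T$ is negative on $B$. Otherwise, the measures equidistributed on long orbit segments would accumulate on an invariant measure on $B$ with $\int g\,d\mu\ge0$. Fix such a $T$. The function $u$ is Lipschitz and its derivative along $X$ is $g_T-g$. So $(\eta+du)(X)=g_T$ almost everywhere.

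By Lemma \ref{exact}, we have $\eta+du=dw$ on an open neighbourhood $U$ of $Q$, which we take disjoint from $B$. Let $\zeta$ be a smooth function with compact support in $U$, equal to $1$ near $Q$, and set
\[
\theta=\eta+du-d(\zeta w).
\]
Near $Q$ this closed form vanishes. Near $B$ the function $\theta(X)=g_T$ is bounded above by a negative constant. Since $\theta$ is bounded, Lemma \ref{perturb} applies and gives $e=[\theta]=0$, a contradiction.
\end{proof}

\begin{Cor}\label{cor}
If $M$ is a closed surface with $b\ge2$ and $\beta$ is $C^1$, then $M$ is the torus, and a dense set of cohomology classes contain a solution.
\end{Cor}

\begin{proof}
The map $d\beta:\rH_1(M;\R)\to\rH^1(M;\R)$ is continuous. It is onto, because no $\partial\alpha(c)$ is empty. So the classes $c=d\beta(h)$ with $h$ $1$-irrational and $c\ne d\beta(0)$ are dense. Theorem \ref{thm1} applies to each of them. Since $\cA_c=M$, the form $\omega$ of (B) is a solution.
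\end{proof}

The closed surfaces with $b\le1$ are the sphere, the projective plane and the Klein bottle, so this proves (i).

\section{Integrability}\label{s4}

We use the definition of \cite{MS}; see also \cite{Arnaud}.

\begin{Def}\label{def}
The system is {\it $C^0$-integrable} if $\rT^*M$ is foliated by graphs of solutions, one in each cohomology class.
\end{Def}

\begin{Lem}\label{disjoint}
The graphs of two solutions, of classes $c$ and $c'$, meet if and only if $\partial\alpha(c)$ meets $\partial\alpha(c')$. In particular, $\beta$ is $C^1$ for every $C^0$-integrable system.
\end{Lem}

\begin{proof}
The two graphs are compact and invariant, so they meet exactly when they carry a common invariant measure. By (C) and Lemma \ref{fenchel}, this means that some measure is both $c$-minimizing and $c'$-minimizing. The rotation vector of such a measure lies in $\partial\alpha(c)\cap\partial\alpha(c')$. Conversely, if $h$ lies in this intersection, any measure realizing $\beta(h)$ is minimizing for both classes.
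\end{proof}

\begin{Prop}\label{prop}
A closed surface carrying a $C^0$-integrable system is a torus.
\end{Prop}

\begin{proof}
Fix $x\in M$. For large $k$ the curve $\{H(x,\cdot)=k\}$ has infinitely many points. They lie on distinct leaves, whose classes satisfy $\alpha=k$ by (C). If $b\le1$ and $k>\min\alpha$, there are at most two such classes. So $b\ge2$, and we conclude by Lemma \ref{disjoint} and Corollary \ref{cor}.
\end{proof}

From now on $M=\T^2=\R^2/\Z^2$. We identify covectors and cohomology classes with elements of $\R^2$.

\begin{Lem}\label{triangle}
Assume
\begin{itemize}
\item $\beta$ is $C^1$
\item for each $n$, the solutions $\omega^n_1,\omega^n_2,\omega^n_3$ have distinct classes $c^n_1,c^n_2,c^n_3$, at which $\alpha$ takes the same value
\item $\omega^n_i\to\omega_i$ uniformly for $i=1,2,3$, and $[\omega_1]=[\omega_2]$.
\end{itemize}
Then at each point $x$, two of the covectors $\omega_i(x)$ coincide.
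\end{Lem}

\begin{proof}
By Lemma \ref{disjoint} and (C), the $\omega^n_i(x)$ are three distinct points on one level set of $H(x,\cdot)$. By strict convexity, a line meets such a set in at most two points. So $\det(\omega^n_2-\omega^n_1,\omega^n_3-\omega^n_1)$ never vanishes, and it has constant sign on $\T^2$. Stokes' formula gives
\[
\int_{\T^2}\big|\det(\omega^n_2-\omega^n_1,\,\omega^n_3-\omega^n_1)\big|\,dx=\big|\det(c^n_2-c^n_1,\,c^n_3-c^n_1)\big| .
\]
The right-hand side tends to zero. Hence the points $\omega_i(x)$ are collinear for every $x$. They also lie on one level set of $H(x,\cdot)$, so two of them coincide.
\end{proof}

\begin{Teo}\label{thm2}
A Tonelli Lagrangian on $\T^2$ is $C^0$-integrable if and only if its $\beta$-function is $C^1$.
\end{Teo}

\begin{proof}
One implication is in Lemma \ref{disjoint}. Assume that $\beta$ is $C^1$. By Corollary \ref{cor} and the compactness of solutions noted after (C), every class contains a solution. By Lemma \ref{disjoint}, solutions of distinct classes have disjoint graphs. The function $\alpha$ attains its minimum $k_0$ only at $c_0=d\beta(0)$. For $k>k_0$, the set $S_k=\{\alpha=k\}$ is a closed convex curve.

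{\bf Energies above $k_0$.} Fix $k>k_0$ and $c\in S_k$. Choose a solution $\sigma$ with class in $S_k\setminus\{c\}$. Choose also solutions $\omega^n$ whose classes lie in $S_k\setminus\{c,[\sigma]\}$ and tend to $c$. Passing to a subsequence, we may assume that they converge to a solution $\omega_c$ of class $c$.

Let $\omega$ be any solution of class $c$, and apply Lemma \ref{triangle} to the triples $(\omega,\omega^n,\sigma)$. The graph of $\sigma$ misses those of $\omega$ and $\omega_c$, so $\omega=\omega_c$. Thus $c$ contains exactly one solution. By compactness, $\omega_c$ depends continuously on $c$.

For each $x$, the map $c\mapsto\omega_c(x)$ is therefore a continuous injection of $S_k$ into the closed convex curve $\{H(x,\cdot)=k\}$. A continuous injection of a circle into a circle is onto. So the graphs of the $\omega_c$ with $c\neq c_0$ partition $\{H>k_0\}$.

{\bf The energy $k_0$.} Since $c_0$ contains a solution, $\min H(x,\cdot)\le k_0$ for every $x$. Suppose that the inequality is strict at some $x$. Take three distinct points on the curve $\{H(x,\cdot)=k_0\}$. Approximate them by triples of distinct points on the curves $\{H(x,\cdot)=k_n\}$, where $k_n\downarrow k_0$. By the previous step, each triple lies on three solutions with distinct classes in $S_{k_n}$. These classes tend to $c_0$. After passing to a convergent subsequence, we contradict Lemma \ref{triangle}.

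So $\{H(x,\cdot)\le k_0\}$ is a single point for every $x$. Hence $c_0$ also contains exactly one solution $\omega_{c_0}$, and its graph is $\{H\le k_0\}$.

We have shown that $(x,c)\mapsto(x,\omega_c(x))$ is a bijection from $\T^2\times\rH^1(\T^2;\R)$ onto $\rT^*\T^2$. It is continuous, by uniqueness and compactness of solutions. It is proper, because $H(\omega_c)=\alpha(c)$. So it is a homeomorphism, and the graphs of the $\omega_c$ form the required foliation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnaud} M.-C. Arnaud. Fibr\'es de Green et r\'egularit\'e des graphes $C^0$-lagrangiens invariants par un flot de Tonelli. {\em Ann. Henri Poincar\'e}, 9: 881--926, 2008.

\bibitem{BM} F. Balacheff and D. Massart. Stable norms of non-orientable surfaces. {\em Ann. Inst. Fourier}, 58: 1337--1369, 2008.

\bibitem{Bangert} V. Bangert. Geodesic rays, Busemann functions and monotone twist maps. {\em Calc. Var. Partial Differential Equations}, 2: 49--63, 1994.

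\bibitem{Bernard07} P. Bernard. Existence of $C^{1,1}$ critical sub-solutions of the Hamilton--Jacobi equation on compact manifolds. {\em Ann. Sci. \'Ecole Norm. Sup.}, 40: 445--452, 2007. Corrected version: arXiv:math/0512018.

\bibitem{Bernard10} P. Bernard. On the Conley decomposition of Mather sets. {\em Rev. Mat. Iberoam.}, 26: 115--132, 2010.

\bibitem{BI} D. Burago and S. Ivanov. On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume. {\em Ann. of Math.}, 156: 891--914, 2002.

\bibitem{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain and M. Paternain. Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values. {\em Geom. Funct. Anal.}, 8: 788--809, 1998.

\bibitem{CMP} G. Contreras, L. Macarini and G. P. Paternain. Periodic orbits for exact magnetic flows on surfaces. {\em Int. Math. Res. Not.}, 2004 (8): 361--387.

\bibitem{Fathi03} A. Fathi. Regularity of $C^1$ solutions of the Hamilton--Jacobi equation. {\em Ann. Fac. Sci. Toulouse Math.} (6), 12: 479--516, 2003.

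\bibitem{Fathibook} A. Fathi. {\em Weak KAM theorem in Lagrangian dynamics}. Tenth preliminary version, 2008.

\bibitem{FGS} A. Fathi, A. Giuliani and A. Sorrentino. Uniqueness of invariant Lagrangian graphs in a homology or a cohomology class. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5), 8: 659--680, 2009.

\bibitem{Massart03} D. Massart. On Aubry sets and Mather's action functional. {\em Israel J. Math.}, 134: 157--171, 2003.

\bibitem{Massart11} D. Massart. Aubry sets vs Mather sets in two degrees of freedom. arXiv:0803.2647.

\bibitem{MS} D. Massart and A. Sorrentino. Differentiability of Mather's average action and integrability on closed surfaces. {\em Nonlinearity}, 24: 1777--1793, 2011. arXiv:0907.2055.

\bibitem{Mather90} J. N. Mather. Differentiability of the minimal average action as a function of the rotation number. {\em Bol. Soc. Brasil. Mat.}, 21: 59--70, 1990.

\bibitem{Mather91} J. N. Mather. Action minimizing invariant measures for positive definite Lagrangian systems. {\em Math. Z.}, 207: 169--207, 1991.

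\bibitem{Motonaga} S. Motonaga. Properties of action-minimizing sets and weak KAM solutions via Mather's averaging functions. arXiv:2210.17307.

\bibitem{Schwartzman} S. Schwartzman. Asymptotic cycles. {\em Ann. of Math.}, 66: 270--284, 1957.

\end{thebibliography}

\end{document}
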